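\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{problem}{Realization Problem}
\newtheorem*{folthm}{McMullen's Foliation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Teich}{\mathcal{T}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title[Symplectic matrices not arising from orientable maps]
{Symplectic matrices not arising from\\ orientable pseudo-Anosov maps}
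\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every genus $g\ge 2$ we construct integral symplectic matrices with a
simple leading eigenvalue, no power of which is induced by a pseudo-Anosov
map with orientable foliations. The trace field can be any real number field
of degree $g$. Thus the analogue for matrices of Fried's problem on stretch
factors has a negative answer. The obstruction is an inequality between
topological entropy and the action on homology, which is asymptotically
stronger than Manning's for these matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g\ge2$, and write
$f_*\in\Sp(2g,\Z)$ for the action of a mapping class $f\in\Mod(S_g)$ on first
homology. A pseudo-Anosov class is \emph{orientable} if its invariant
foliations are. In this case its stretch factor $\lambda$ can be read off from
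homology: one of $\pm\lambda$ is a simple eigenvalue of $f_*$, and all other
eigenvalues have smaller modulus \cite{McMullen03}. We call a matrix
$A\in\Sp(2g,\Z)$ \emph{dominant} if it has a simple eigenvalue $\lambda>1$
exceeding all the others in modulus. We call it \emph{realizable} if $A=f_*$
for an orientable pseudo-Anosov class $f$.

Fried \cite{Fried85} proved that a stretch factor $\lambda$ is a
\emph{bi-Perron unit}, that is, an algebraic unit whose Galois conjugates lie
in the annulus $\lambda^{-1}\le|z|\le\lambda$. He asked whether every such
number has a power that is a stretch factor. The answer is yes for Salem
numbers \cite{Pankau20}, more generally when all conjugates are real or of
modulus one \cite{LiechtiPankau20}, and in degree three \cite{Kenyon19}; see
\cite{RafiqiZeytin26} for a recent survey. The leading eigenvalue of a dominant
matrix is a bi-Perron unit, so Fried's problem has the following counterpart on
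a fixed surface.

\begin{problem}
Does every dominant matrix in $\Sp(2g,\Z)$ have a realizable power?
\end{problem}

Hamenst\"adt asked whether every symplectic matrix with a bi-Perron leading
eigenvalue is realizable. Baik, Choi and Kim \cite{BaikChoiKim20}, who record
the question, answered it with matrices whose leading eigenvalue is not simple.
Some dominant matrices are also known not to be realizable. For small
eigenvalues this can be seen from Lefschetz numbers
\cite{LanneauThiffeault11}, and for $g\ge6$ it follows from the counting
theorem of Baik, Rafiqi and Wu \cite{BaikRafiqiWu19}. Neither argument rules
out all the powers of a dominant matrix.

An obstruction that does survive powers was found by Shin and Strenner
\cite{ShinStrenner15}. If a stretch factor is \emph{coronal}, meaning that it
has a Galois conjugate of modulus one, then none of its powers is produced by
Penner's construction \cite{Penner88}. Their obstruction concerns one
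construction. We give one that applies to all homeomorphisms of the surface.

\begin{mainthm}
Let $g\ge2$ and let $K\subset\R$ be a number field of degree $g$. There is a
dominant matrix $A\in\Sp(2g,\Z)$ with irreducible characteristic polynomial,
whose leading eigenvalue satisfies $\Q(\lambda+\lambda^{-1})=K$, such that no
power of $A$ is realizable.

Moreover, there is a constant $c>1$ such that for all $n\ge1$, every
homeomorphism of $S_g$ inducing $A^n$ has topological entropy at least
$c\,n\log\lambda$.
\end{mainthm}

Manning's inequality \cite{Manning75} gives the lower bound $n\log\lambda$ for
this entropy, and an orientable pseudo-Anosov map attains it. So the second
assertion implies the first. It says that Manning's bound cannot even be
approached.

The theorem comes from an inequality that holds on the whole centralizer of
certain matrices. Let $\ent(f)$ be the infimum of the topological entropies of
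the homeomorphisms in the class $f$. We call $B\in\Sp(2g,\Z)$ \emph{quadratic}
if $B+B^{-1}=tI$ for an integer $t\ge3$. Such a matrix has two eigenvalues
$\beta>1>\beta^{-1}$, and the corresponding eigenspaces $U$ and $V$ are
complementary Lagrangian subspaces of $\R^{2g}$. We say that $B$ is
\emph{split} if $\Z^{2g}$ is a direct sum of $B$--invariant sublattices of rank
two that are pairwise orthogonal for the intersection form.

\begin{thm}\label{thm:gap}
For a quadratic matrix $B\in\Sp(2g,\Z)$ the following are equivalent.
\begin{enumerate}
\item $B$ is not split.
\item There is an $\varepsilon>0$ such that every $f\in\Mod(S_g)$ with
$f_*B=Bf_*$ satisfies
\[
\ent(f)\ \ge\ \frac{1+\varepsilon}{g}\,\log\bigl|\det(f_*|_U)\bigr|.
\]
\item For no $n\ge1$ is there a class $f$ with $f_*=B^n$ and
$\ent(f)=n\log\beta$.
\end{enumerate}
\end{thm}

The inequality in (2) improves on Manning's when the eigenvalues of $f_*$ on
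$U$ are all close to the largest one on a logarithmic scale. This condition is
compatible with dominance, and it is preserved by taking powers.

To prove Theorem \ref{thm:gap} we use a height function on Teichm\"uller space,
the logarithm of the ratio of the Hodge volumes of $U$ and $V$. It is
$2g$--Lipschitz, and the point is to show that the constant $2g$ cannot be
approached. Where the height grows at nearly this speed, the canonical curve
carries almost all of its mass near real projective space. We show that the
surface then falls apart into tori whose homology groups are $B$--invariant.
The variation of the Hodge norm along Teichm\"uller geodesics was studied by
Forni \cite{Forni02}. The idea of deriving an entropy gap by comparing it with
the Teichm\"uller metric is McMullen's \cite{McMullen13}, who applied it to the
finite covers of a single pseudo-Anosov map.

To deduce the Main Theorem, we take $A$ and $B$ to be multiplication by two
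units of a field $K(\sqrt D)$. A parity condition on the lattice prevents $B$
from splitting, and Dirichlet's unit theorem supplies $A$. In the appendix we
show that in genus two, by contrast, every dominant matrix with a coronal
leading eigenvalue is realizable.

Our obstruction depends on the lattice and not only on the eigenvalues. It
therefore does not decide Fried's original problem, even in a fixed genus.

\begin{question}\label{q:numbers}
Is there a dominant matrix in $\Sp(2g,\Z)$ such that no power of its leading
eigenvalue is the stretch factor of an orientable pseudo-Anosov map of $S_g$?
\end{question}

\section{Proof of the Main Theorem}

\subsection{Hodge norms and the height function}

By Poincar\'e duality we identify $\Z^{2g}$ with $\Lambda=H^1(S_g;\Z)$, a
lattice in $H=H^1(S_g;\R)$. The intersection form is
$\langle a,b\rangle=\int a\wedge b$. Let $\Teich$ be the Teichm\"uller space of
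$S_g$, with the Teichm\"uller metric $d$. We use the standard identity
\begin{equation}\label{eq:bers}
\ent(f)=\inf_{X\in\Teich}d(X,fX).
\end{equation}
Both sides equal the logarithm of the largest stretch factor in the
Nielsen--Thurston decomposition of $f$, or zero if there is no pseudo-Anosov
piece; see \cite{Bers78,FLP,McMullen13}.

\para{The Hodge norm}
For $X\in\Teich$ and $a\in H$, let $\alpha_a$ be the harmonic form on $X$
representing $a$. The Hodge inner product is
\[
(a,b)_X=\int_X\alpha_a\wedge *\alpha_b=\langle a,*b\rangle .
\]
The number $\|a\|_X^2$ is the least energy of a closed $L^2$ form in the class
$a$, and $\|f_*a\|_{fX}=\|a\|_X$.

Suppose $d(X,Y)=r>0$. Away from finitely many points there are flat coordinates
in which the Teichm\"uller map $X\to Y$ is $(x,y)\mapsto(e^{-r}x,e^ry)$. Write
$\alpha_a=p\,dx+q\,dy$ on $X$. Pushing this form forward to $Y$ gives
\begin{equation}\label{eq:energy}
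\|a\|_Y^2\le\int_X\bigl(e^{2r}p^2+e^{-2r}q^2\bigr)\,dx\,dy .
\end{equation}
In particular, by symmetry in $X$ and $Y$,
\begin{equation}\label{eq:lip}
e^{-r}\|a\|_X\le\|a\|_Y\le e^r\|a\|_X .
\end{equation}

\para{The height function $h$}
Fix a quadratic matrix $B$ with eigenspaces $U$ and $V$, and fix nonzero
elements $\mathbf u\in\bigwedge^gU$ and $\mathbf v\in\bigwedge^gV$. Define
\[
h(X)=\log\|\mathbf u\|_X-\log\|\mathbf v\|_X .
\]
By \eqref{eq:lip} the function $h$ is $2g$--Lipschitz. If $f_*$ commutes with
$B$, then it preserves $U$ and $V$. Its determinants on these two spaces are
reciprocal, because the intersection form puts them in duality. Hence
\begin{equation}\label{eq:equiv}
h(f^{-1}X)=h(X)+2\log\bigl|\det(f_*|_U)\bigr| .
\end{equation}

We call a sequence $X_n\in\Teich$ \emph{extremal} if
\begin{equation}\label{eq:extremal}
(u,v)_{X_n}\to0\qquad\text{and}\qquad
\int_{X_n}|\alpha_u\wedge\alpha_{u'}|\to0,
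\end{equation}
uniformly over $u,u'\in U$ and $v\in V$ of norm one on $X_n$.

\begin{lemma}\label{lem:extremal}
If $d(X_n,Y_n)=1$ and $h(Y_n)-h(X_n)\to2g$, then $X_n$ is extremal.
\end{lemma}

\begin{proof}
Consider the identity maps of $U$ and of $V$, from the norm of $X_n$ to the
norm of $Y_n$. Their singular values lie in $[e^{-1},e]$. The hypothesis forces
all those on $U$ to tend to $e$, and all those on $V$ to tend to $e^{-1}$.

Define $T_n$ by $(T_na,b)_{X_n}=(a,b)_{Y_n}$. It is self-adjoint on $X_n$ with
spectrum in $[e^{-2},e^2]$. For unit vectors $u\in U$ and $v\in V$ we have
$(T_nu,u)\to e^2$ and $(T_nv,v)\to e^{-2}$. Therefore $T_nu=e^2u+o(1)$ and
$T_nv=e^{-2}v+o(1)$, and the identity $(T_nu,v)=(u,T_nv)$ gives $(u,v)\to0$.

Write $\alpha_u=p\,dx+q\,dy$ as in \eqref{eq:energy}. Then
$\|u\|_{Y_n}^2\le e^2-(e^2-e^{-2})\int q^2$, so $\int q^2\to0$. The same holds
for $\alpha_{u'}=p'dx+q'dy$. By the Cauchy--Schwarz inequality,
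$\int|pq'-p'q|\to0$.
\end{proof}

The next subsection is devoted to the following statement.

\begin{prop}\label{prop:rigid}
If there is an extremal sequence, then $B$ is split.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:gap}, assuming Proposition
\ref{prop:rigid}]
Suppose $B$ is not split. By Lemma \ref{lem:extremal} and Proposition
\ref{prop:rigid}, there is an $\varepsilon>0$ such that
$h(Y)-h(X)\le2g/(1+\varepsilon)$ whenever $d(X,Y)=1$. Cutting a geodesic into
unit segments and a remainder, we get
\[
h(Y)-h(X)\le\frac{2g}{1+\varepsilon}\,d(X,Y)+2g
\qquad\text{for all }X,Y\in\Teich .
\]
Take $Y=f^{-n}X$. By \eqref{eq:equiv} and the triangle inequality,
\[
2n\log\bigl|\det(f_*|_U)\bigr|\le\frac{2g}{1+\varepsilon}\,n\,d(X,fX)+2g .
\]
Dividing by $n$, letting $n\to\infty$ and using \eqref{eq:bers}, we obtain (2).

Since $\det(B^n|_U)=\beta^{gn}$, statement (2) implies (3).

Finally, suppose $B$ is split. As $\Mod(S_g)\to\Sp(2g,\Z)$ is onto, the
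summands are the homology groups of $g$ disjoint one-holed tori in $S_g$. On
each summand $B$ has trace $t$. Realize these blocks by mapping classes of the
tori, and extend by the identity. The resulting class induces $B$ and has
entropy $\log\beta$, so (3) fails.
\end{proof}

\subsection{Extremal sequences}

Let $X_n$ be an extremal sequence. We pass to subsequences freely and often
omit the index $n$. All norms are those of $X_n$.

\para{Coordinates}
Choose an orthonormal basis $u_1,\dots,u_g$ of $U$. Since $U$ is Lagrangian,
the vectors $u_j$ and $*u_j$ form an orthonormal basis of $H$. Identify $H$
with $\C^g$ by sending $\sum(x_ju_j+y_j{*u_j})$ to $x+iy$. Then the Hodge norm
is the standard norm, $\langle z,w\rangle=\im\sum\bar z_jw_j$, and $U=\R^g$.
The lattice $\Lambda$ becomes a lattice $\Lambda_n\subset\C^g$ of covolume one.
By the first half of \eqref{eq:extremal}, the subspace $V$ converges to
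$i\R^g$. So in these coordinates $B$ converges to the map
\[
B_\infty(x+iy)=\beta x+i\beta^{-1}y .
\]

The forms $\omega_j=\alpha_{u_j}+i{*\alpha_{u_j}}$ are a basis of the
holomorphic one-forms on $X_n$, and $\alpha_z=\re\sum\bar z_j\omega_j$. In a
local coordinate $\zeta$ with area element $dA$, write
$\omega_j=\varphi_j\,d\zeta$. Then $\int|\varphi_j|^2dA=1$, and the second half
of \eqref{eq:extremal} says that
\begin{equation}\label{eq:real}
\int_{X_n}|\im(\bar\varphi_j\varphi_k)|\,dA\to0
\qquad\text{for all }j,k .
\end{equation}

We first show that the Jacobians of the $X_n$ do not degenerate.

\begin{lemma}\label{lem:thick}
The length $s_n$ of a shortest nonzero vector of $\Lambda_n$ is bounded away
from zero.
\end{lemma}

\begin{proof}
Suppose that $s=s_n\to0$, and let $\alpha$ be the harmonic form of a shortest
vector. Integrating $\alpha$ gives a map $X_n\to\R/\Z$ with at most $2g-2$
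critical values. So some open interval of length $1/(2g-2)$ contains no
critical value. In the flat metric $|\alpha+i{*\alpha}|$, the preimage of this
interval is a union of cylinders of height $1/(2g-2)$. Their circumferences add
up to $\int\alpha\wedge*\alpha=s^2$. Pick one of them. It is conformally
equivalent to
\[
\{\zeta\in\C/\Z:|\im\zeta|<M/2\},\qquad\text{where }
M\ge\frac1{(2g-2)s^2}.
\]

The core curve $\gamma$ of the cylinder has $\int_\gamma*\alpha\ne0$. Hence the
vector $z\in\Lambda_n$ defined by $\langle z,a\rangle=\int_\gamma\alpha_a$ is
nonzero. Its coordinates are given by $\int_\gamma\omega_j=iz_j$.

On the cylinder, expand
$\varphi_j=iz_j+\sum_{m\ne0}\varphi_{jm}e^{2\pi im\zeta}$. The integral of
$|\varphi_j|^2$ over the cylinder is at most one, so Parseval's identity gives
\[
M|z_j|^2\le1\qquad\text{and}\qquad
|\varphi_{jm}|^2\,\frac{\sinh(2\pi|m|M)}{2\pi|m|}\le1 .
\]
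The first bound shows that
\begin{equation}\label{eq:size}
s\le|z|\le\sqrt{g/M}\le2g\,s .
\end{equation}
The second shows that $\varphi_j=iz_j+O(e^{-M})$ on the middle half
$|\im\zeta|\le M/4$ of the cylinder. This part has area $M/2$, so
\eqref{eq:real} implies
\[
|\im(\bar z_jz_k)|=o(1/M)=o(s^2)=o(|z|^2).
\]
Consequently $z/|z|$ converges to a vector $w=(x+iy)\xi$, where $\xi\in\R^g$ is
a unit vector and $x,y$ are real numbers with $x^2+y^2=1$.

The number $\langle z,Bz\rangle$ is an integer of size $O(s^2)$, so it vanishes
for large $n$. Dividing by $|z|^2$ and taking the limit, we find
\[
0=\langle w,B_\infty w\rangle=(\beta^{-1}-\beta)xy .
\]
Thus $w$ is an eigenvector of $B_\infty$, and there is an $m\in\Z$ with
$|B_\infty^mw|<1/(2g)$. By \eqref{eq:size}, the nonzero lattice vector $B^mz$
is shorter than $s$ for large $n$. This contradicts the definition of $s$.
\end{proof}

By Lemma \ref{lem:thick} and Mahler's compactness criterion, the lattices
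$\Lambda_n$ have bases of bounded length. It follows that
\begin{equation}\label{eq:discrete}
\parbox{0.8\textwidth}{if $T_n$ is an endomorphism of $\Lambda_n$ and
$T_n\to0$, then $T_n=0$ for all large $n$.}
\end{equation}
We will produce the splitting of $B$ by constructing integral projections that
commute with $B$ in the limit.

\para{The limit measure}
Let $\kappa_n=[\omega_1:\dots:\omega_g]\colon X_n\to\CP^{g-1}$ be the canonical
map. Let $\mu_n=\sum|\varphi_j|^2dA$, a measure of mass $g$ on $X_n$. For
$\xi\in\CP^{g-1}$, let $P_\xi$ be the orthogonal projection of $\C^g$ onto the
line $\xi$. The formula for $\alpha_z$ gives, for every Borel set
$W\subset X_n$,
\begin{equation}\label{eq:local}
\int_W\alpha_z\wedge*\alpha_w=\int_W(P_{\kappa_n}z,w)\,d\mu_n .
\end{equation}
We may assume that $(\kappa_n)_*\mu_n$ converges weakly to a measure $\nu$. The
continuous function $\sum_{j,k}|\im(\bar\xi_j\xi_k)|/|\xi|^2$ on $\CP^{g-1}$
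vanishes exactly on $\RP^{g-1}$. By \eqref{eq:real}, the measure $\nu$ is
therefore supported on $\RP^{g-1}$.

Choose independent linear forms $l_0,l_1$ on $\C^g$ with real coefficients. Let
$\pi=[l_0:l_1]$, a map to $\CP^1$ defined outside the set $Z=\{l_0=l_1=0\}$. By
Fubini's theorem, almost every choice satisfies
\begin{equation}\label{eq:generic}
\nu(Z)=0\qquad\text{and}\qquad
(\nu\times\nu)\{(\xi,\xi'):\xi\ne\xi',\ \pi(\xi)=\pi(\xi')\}=0 .
\end{equation}
Fix such a choice. The composition $\pi\circ\kappa_n$ extends to a nonconstant
holomorphic map $p_n\colon X_n\to\CP^1$. As a ratio of two holomorphic
one-forms, it has degree at most $2g-2$, and hence at most $6g-6$ critical
values. We may assume that the sets of critical values converge to a finite set
$\Sigma=\{\sigma_1,\dots,\sigma_r\}$. Since $\nu(Z)=0$, the measures
$(p_n)_*\mu_n$ converge to $\pi_*\nu$, which is supported on $\RP^1$.

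\begin{lemma}\label{lem:small}
Let $Q\subset\CP^1\setminus\Sigma$ be compact. Measured in the pullback of the
round metric by $p_n$, the forms $\omega_j$ tend to zero uniformly on
$p_n^{-1}(Q)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be an open round disk whose closure misses $\Sigma$. For large $n$
its preimage consists of disks mapped bijectively onto $\Delta$. Pull
$\omega_j$ back by any inverse branch of $p_n$. This gives a sequence of
holomorphic forms on $\Delta$ that is bounded in $L^2$, and so is a normal
family. On compact subsets of $\Delta\setminus\RP^1$ their $L^2$ norms tend to
zero. Every limit thus vanishes on an open set, and hence identically. The
lemma follows by covering $Q$ with finitely many smaller disks.
\end{proof}

By Lemma \ref{lem:small}, the measure $\pi_*\nu$ is supported on $\Sigma$. By
\eqref{eq:generic}, the restriction of $\nu$ to the fiber $\pi^{-1}(\sigma_i)$
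is a single atom $m_i\delta_{\xi_i}$, with $m_i\ge0$ and $\xi_i\in\RP^{g-1}$.
Set
\[
E_i=m_iP_{\xi_i}.
\]
Each $E_i$ has rank at most two over $\R$. It is given by a real $g\times g$
matrix, so it commutes with $B_\infty$. Taking $W=X_n$ in \eqref{eq:local}
shows that $\sum E_i=I$.

\para{Cutting the surface}
Choose pairwise disjoint closed round disks $\Delta_i'$ centered at the points
$\sigma_i$, and smaller concentric closed disks $\Delta_i$. Let
\[
W_i=p_n^{-1}(\Delta_i),\qquad
R_i=p_n^{-1}(\Delta_i'\setminus\operatorname{int}\Delta_i).
\]
For large $n$ the set $R_i$ is a union of at most $2g-2$ annuli. In the
pullback metric, their areas, diameters and boundary lengths are bounded.

By Lemma \ref{lem:small}, the periods of a bounded basis of $\Lambda_n$ along
the components of $\partial W_i$ tend to zero. They are integers, so they
vanish for large $n$. Hence every component of every $\partial W_i$ is a
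separating curve. Cutting along all these curves decomposes $H_1(S_g;\Z)$ into
an orthogonal direct sum, with one summand, possibly zero, for each piece. Let
$\Pi_i\colon\Lambda\to\Lambda$ be the projection corresponding to the pieces
that make up $W_i$. Thus $\Pi_ia$ has the same periods as $a$ on $W_i$, and zero
periods on the other pieces.

\begin{lemma}\label{lem:proj}
As operators on $\C^g$, the projections $\Pi_i$ converge to $E_i$.
\end{lemma}

\begin{proof}
Let $a,b\in H$ be unit vectors. The estimates below are uniform in $a$ and $b$.
The annuli of $R_i$ have null-homologous cores. By Lemma \ref{lem:small} we can
therefore write $\alpha_a=dF$ on $R_i$, where $F$ and $dF$ tend to zero
uniformly. Fix a smooth function $\chi$ on $\CP^1$ that equals one near
$\Delta_i$ and is supported in the interior of $\Delta_i'$. Define
\[
\eta=\begin{cases}
\alpha_a&\text{on }W_i,\\
d\bigl((\chi\circ p_n)F\bigr)&\text{on }R_i,\\
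0&\text{elsewhere.}
\end{cases}
\]
This form is smooth and closed, and it is exact on the complement of $W_i$. So
it represents $\Pi_ia$. Its $L^2$ norm on $R_i$ tends to zero. Since $*\alpha_b$
is closed,
\[
(\Pi_ia,b)=\int_{X_n}\eta\wedge*\alpha_b
=\int_{W_i}\alpha_a\wedge*\alpha_b+o(1).
\]
The boundary of $\pi^{-1}(\Delta_i)$ lies in $Z\cup\pi^{-1}(\partial\Delta_i)$,
which has $\nu$--measure zero. By \eqref{eq:local}, the last integral is
therefore $(E_ia,b)+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
By Lemma \ref{lem:proj}, the endomorphisms $\Pi_iB-B\Pi_i$ and $I-\sum\Pi_i$ of
$\Lambda_n$ tend to zero. By \eqref{eq:discrete} they vanish for large $n$.
Hence $\Lambda$ is the orthogonal direct sum of the $B$--invariant sublattices
$\Pi_i\Lambda$. The rank of a projection is its trace, so for large $n$ the rank
of $\Pi_i$ equals that of its limit $E_i$, which is at most two. The
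intersection form is nondegenerate on each summand, so the nonzero summands have
rank exactly two.
\end{proof}

\subsection{Matrices that do not split}

It remains to find matrices to which Theorem \ref{thm:gap} applies. Write
$\Z_2$ and $\Q_2$ for the $2$--adic integers and numbers.

\begin{lemma}\label{lem:parity}
Let $T$ be an automorphism of the module $\Lambda\otimes\Z_2$ such that
$\langle x,Tx\rangle$ is even for all $x$. If $\Lambda\otimes\Z_2$ is an
orthogonal direct sum of $T$--invariant submodules of rank two, then
$T\equiv I\pmod 2$.
\end{lemma}

\begin{proof}
Let $a,b$ be a symplectic basis of a summand. Up to sign, the off-diagonal
entries of $T$ in this basis are $\langle a,Ta\rangle$ and
$\langle b,Tb\rangle$, so they are even. The determinant is odd, so both
diagonal entries are odd.
\end{proof}

Let $K\subset\R$ have degree $g\ge2$. Choose a prime $D\equiv1\pmod8$ with
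$\sqrt D\notin K$. Put $L=K(\sqrt D)\subset\R$, and let $x\mapsto x'$ be the
nontrivial automorphism of $L$ over $K$. The formula
\[
\langle x,y\rangle=\Tr_{L/\Q}\bigl(\sqrt D\,xy'\bigr)
\]
defines a symplectic form on the $2g$--dimensional rational vector space $L$.
Multiplication by $\sqrt D$ is an operator $J$ with
$\langle Jx,y\rangle=-\langle x,Jy\rangle$.

\begin{lemma}\label{lem:lattice}
There is a unimodular lattice $\Lambda\subset L$ that is not an orthogonal
direct sum of rank two sublattices spanning $J$--invariant planes.
\end{lemma}

\begin{proof}
Since $D\equiv1\pmod8$, there is a $\delta\in\Z_2$ with $\delta^2=D$. The
operator $T=J/\delta$ is an involution of $L\otimes\Q_2$ that reverses the sign
of the form. Its two eigenspaces are therefore Lagrangian. Choose a symplectic
basis $e_1,f_1,\dots,e_g,f_g$ with $Te_i=e_i$ and $Tf_i=-f_i$. Put
\[
a_1=e_1+f_2,\qquad a_2=e_1-f_2,\qquad
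b_1=\tfrac12(f_1-e_2),\qquad b_2=\tfrac12(f_1+e_2),
\]
and $a_i=e_i$, $b_i=f_i$ for $i\ge3$. This is again a symplectic basis. Let
$\Lambda_2$ be its span over $\Z_2$. The involution $T$ exchanges $a_1$ with
$a_2$ and $b_1$ with $-b_2$. So it preserves $\Lambda_2$, and it is not the
identity modulo $2$. For $x=\sum(p_ia_i+q_ib_i)$ we have
\[
\langle x,Tx\rangle=-2\Bigl(p_1q_2+p_2q_1+\sum_{i\ge3}p_iq_i\Bigr).
\]

Let $\Lambda_0\subset L$ be the integral span of a rational symplectic basis,
and set $\Lambda=\Lambda_0[\frac12]\cap\Lambda_2$. This lattice agrees with
$\Lambda_0$ at every odd prime and with $\Lambda_2$ at the prime $2$, so it is
unimodular. A decomposition of $\Lambda$ as in the statement would give a
$T$--invariant decomposition of $\Lambda_2$, contrary to Lemma
\ref{lem:parity}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Identify the lattice of Lemma \ref{lem:lattice} with $\Z^{2g}$ by a symplectic
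basis. A unit $x$ of $\mathcal O_L$ with $xx'=1$ acts symplectically on $L$ by
multiplication. The units of this kind that preserve $\Lambda$ form a subgroup
$G$ of finite index, because $\mathcal O_L\Lambda$ has only finitely many
sublattices of each index. We regard $G$ as an abelian subgroup of
$\Sp(2g,\Z)$.

Some power $\beta>1$ of the fundamental unit of $\Q(\sqrt D)$ lies in $G$. The
corresponding matrix $B$ is quadratic. It has the same invariant rational
subspaces as $J$, so it is not split. Let $\varepsilon$ be given by Theorem
\ref{thm:gap}, and put $c=\sqrt{1+\varepsilon}$.

Extend each embedding $\sigma\colon K\to\C$ to $L$ by
$\sigma(\sqrt D)=\sqrt D$. An element $x\in G$ has the $g$ eigenvalues
$\sigma(x)$ on $U$, and their reciprocals on $V$. Let $k$ be the number of
archimedean places of $K$. Since $K$ has a real place and $K\ne\Q$, we have
$k\ge2$. The field $L$ has $2k$ archimedean places. By Dirichlet's unit theorem,
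$G$ has rank $(2k-1)-(k-1)=k$, and the map
$x\mapsto(\log|\sigma(x)|)_\sigma$ sends it onto a full lattice in $\R^k$.

Let the first coordinate of $\R^k$ correspond to the inclusion $K\subset\R$.
The lattice meets the nonempty open cone
\[
\{y\in\R^k:\ y_1/c<y_i<y_1\ \text{ for }2\le i\le k\}.
\]
Choose $\lambda\in G$ mapping into this cone. After squaring it we have
$\lambda>1$. Let $A$ be multiplication by $\lambda$. Then $A$ is dominant with
leading eigenvalue $\lambda$. Its characteristic polynomial is a power of the
minimal polynomial of $\lambda$ and has a simple root, so it is irreducible.
Thus $\Q(\lambda)=L$, and since $\lambda+\lambda^{-1}\in K$, we get
$\Q(\lambda+\lambda^{-1})=K$.

Finally, $\log|\det(A|_U)|\ge(g/c)\log\lambda$. If $f_*=A^n$, then Theorem
\ref{thm:gap} gives
\[
\ent(f)\ge\frac{c^2}{g}\cdot\frac{ng}{c}\log\lambda=c\,n\log\lambda .
\]
An orientable pseudo-Anosov map inducing $A^n$ would have entropy
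$n\log\lambda$, so there is none.
\end{proof}

\section{Remarks on the obstruction}

\para{Explicit examples}
Let
\[
P=\begin{pmatrix}6&-1\\1&0\end{pmatrix},\qquad
N_1=\begin{pmatrix}1&3\\3&1\end{pmatrix},\qquad
N_2=\begin{pmatrix}-1&3\\3&-1\end{pmatrix}.
\]
In a symplectic basis $a_1,a_2,b_1,b_2$ of $\Z^4$, put
\[
B=\begin{pmatrix}P&0\\0&(P^{T})^{-1}\end{pmatrix},\qquad
C=\begin{pmatrix}I&N_1\\0&I\end{pmatrix}
  \begin{pmatrix}I&0\\N_2&I\end{pmatrix}.
\]
We have $B+B^{-1}=6I$, the number $\langle x,Bx\rangle$ is always even, and
$B\not\equiv I\pmod2$. By Lemma \ref{lem:parity}, $B$ is not split. The same
argument applies in every genus to the direct sum of $B$ with copies of
$\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$.

Both unipotent factors of $C$ commute with $B$, so $\det(C|_U)=1$. Also
$C+C^{-1}=10I$. For $m\ge1$ the matrix $B^mC$ is thus dominant, with
eigenvalues $(3\pm2\sqrt2)^m(5\pm2\sqrt6)$. Theorem \ref{thm:gap} shows that it
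has no realizable power once $m$ is large. Our $\varepsilon$ comes from a
compactness argument, and we have not determined how large $m$ must be.

\para{Matrices versus numbers}
Let $A$ be as in the proof of the Main Theorem, and suppose that $\lambda^n$ is
the stretch factor of an orientable pseudo-Anosov map of $S_g$. The homology of
the surface is then a unimodular lattice in $L$, for some invariant symplectic
form. This lattice is preserved by $\lambda^n$, but it need not be preserved by
$\lambda$. Infinitely many such lattices appear as $n$ grows. Some of them may
split, and for the others the constant $\varepsilon$ depends on the lattice.
This is why our argument does not answer Question \ref{q:numbers}.

\appendix

\section{The Realization Problem in genus two}

The matrices constructed above have no eigenvalues on the unit circle. In genus
two this is unavoidable, as one sees by applying Brouwer's theorems to a
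foliation constructed by McMullen.

\begin{thm}\label{thm:two}
Let $A\in\Sp(4,\Z)$ be dominant, with irreducible characteristic polynomial and
leading eigenvalue $\lambda$. If $\lambda$ is coronal, or if some power of $A$
is realizable, then $A$ is realizable.
\end{thm}

A coronal number has degree at least four, so in the first case irreducibility
is automatic.

\para{The foliation}
The self-adjoint operator $A+A^{-1}$ generates an order in a real quadratic
field. It decomposes $H$ into two orthogonal symplectic planes $H'\oplus H''$,
where $A$ has eigenvalues $\lambda^{\pm1}$ on $H'$. Pairs of complex structures
on $H'$ and $H''$ compatible with the intersection form are parametrized by a
product $\HH\times\HH$ of hyperbolic planes. Each pair makes $H/\Lambda$ a
principally polarized abelian surface with real multiplication. The matrix $A$
acts by a pair $(A',A'')$ of orientation-preserving isometries. If $\lambda$ is
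coronal, then $A''$ is a nontrivial rotation.

We use the following result from \cite{McMullen03,McMullen07}.

\begin{folthm}
The space $\HH\times\HH$ is a disjoint union of graphs of holomorphic maps
$\HH\to\HH$, called leaves. The leaves of the first kind are the sets of
Jacobians along the $\SL(2,\R)$--orbits of marked holomorphic one-forms
$(X,\omega)$ of genus two whose real and imaginary parts span $H'$. Each
remaining leaf consists of products of two elliptic curves, with a fixed
orthogonal splitting of $\Lambda$. The matrix $A$ permutes the leaves.
\end{folthm}

\para{The action on the leaves}
Fix $\tau_0\in\HH$. For $s\in\HH$, let $\phi_s$ be the map whose graph is the
leaf through $(\tau_0,s)$. Since distinct leaves are disjoint, the theorems of
Montel and Hurwitz show that $\phi_s$ depends continuously on $s$. The matrix
$A$ acts on the set of leaves by
\[
\psi(s)=A''\bigl(\phi_s(A'^{-1}\tau_0)\bigr).
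\]
This is a continuous bijection of $\HH$, hence a homeomorphism. By the Schwarz
lemma, the distance from $\psi(s)$ to $A''s$ is at most the distance from
$\tau_0$ to $A'^{-1}\tau_0$. So $\psi$ extends to a homeomorphism of the closed
disk that agrees with $A''$ on the boundary. In particular, it preserves
orientation.

\begin{proof}[Proof of Theorem \ref{thm:two}]
We claim that $\psi$ has a fixed point in $\HH$. If $\lambda$ is coronal, then
$\psi$ fixes no boundary point, and the claim follows from Brouwer's fixed point
theorem. If $A^n$ is realizable, then the $\SL(2,\R)$--orbit of the
corresponding one-form gives a leaf invariant under $A^n$, so $\psi$ has a
periodic point. An orientation-preserving homeomorphism of the plane with a
periodic point has a fixed point \cite{Brouwer12}, and the claim follows again.

Thus $A$ preserves a leaf. If the leaf consisted of products, then $A^2$ would
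preserve both summands of the splitting. This is impossible, because
$\lambda^2$ has degree four by dominance and irreducibility. So the leaf comes
from the orbit of a form $(X,\omega)$, and $A$ carries the Jacobian of $X$ to
that of another point $(Y,\omega_Y)$ of the orbit.

By Torelli's theorem in genus two, $A$ is induced by a conformal map $X\to Y$.
This map takes $\omega$ to a multiple of $\omega_Y$, because $A$ preserves $H'$.
Compose it with the affine map $Y\to X$ that respects the markings. We obtain an
affine automorphism of $(X,\omega)$ inducing $A$. Its derivative has eigenvalues
$\lambda^{\pm1}$, so it is an orientable pseudo-Anosov map.
\end{proof}

\end{document}
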